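# The subband reduction for low-dimensional Fermi gases and Bose–Fermi mixtures: A derivation from the many-body problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive two- and one-dimensional (2D and 1D) energy functionals for disc- and cigar-shaped Fermi gases and Bose–Fermi mixtures directly from the 3D many-body Schrödinger Hamiltonian. The functionals are explicit and admit any number of occupied transverse levels. We prove that they give the ground-state energy through first order in the scattering lengths. Variational reductions of the quasi-mean-field equation, whatever the transverse profile, are already wrong at zeroth order in the single-level regime. For the Fermi gas, our error bound is uniform over the whole dimensional crossover. The results concern repulsive interactions and ground states.

## 1. Introduction

A tight trap changes the effective dimension of an ultracold gas, and equations written for the remaining coordinates are a standard tool of the field. For Bose gases they were obtained from a Gaussian transverse ansatz of variable width [1], and later from the transverse chemical potential [2]. The Gaussian method was extended to Fermi gases and Bose–Fermi mixtures (BFMs) in Refs. [3,4]. Díaz, Laroze and Malomed reviewed it in Ref. [5], where agreement within 5% with 3D simulations is reported. Related reductions are given in Refs. [6,7].

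These fermionic reductions start from a 3D quasi-mean-field equation, and are tested against it. That equation represents the Pauli principle by the bulk energy density $\propto\rho^{5/3}$, which presupposes many occupied transverse levels (subbands). Tight traps violate this assumption. For instance, the ideal gas with the parameters of Fig. 1 of Ref. [5] occupies only two. The subband structure of the ideal gas is well known [8], and interactions have been included perturbatively [9,10], but without bounds on the error.

Rigorous reductions of the many-body ground-state problem exist for bosons [11,12]. For the homogeneous 3D Fermi gas, the first-order interaction energy was established by Lieb, Seiringer and Solovej [13] (see also Ref. [14]), and the second order in Ref. [15]. Gamet [16] obtained the first-order term for traps that are semiclassical in all three directions, with the scattering length tied to the particle number by a power law. These theorems do not cover fermions whose transverse motion is quantized. To our knowledge, neither such a gas nor the corresponding BFM has been treated rigorously.

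Our aim is to obtain reduced functionals whose accuracy is proved against the many-body problem itself. The Fermi gas and the BFM are considered in Secs. 2 and 3, and Sec. 4 concludes the paper. The proofs are given in Appendices A–C.

## 2. The Fermi Gas

We set $\hbar=2m_F=1$ and consider $N=N_\uparrow+N_\downarrow$ atoms with the Hamiltonian

$$H=\sum_i h_i+\sum_{i<j}v(\mathbf r_i-\mathbf r_j),\qquad h=-\Delta+U(\mathbf r). \tag{1}$$

Wave functions are antisymmetric within each spin component. The trap $U\ge0$ is continuous and tends to infinity. The interaction is $v=a^{-2}v_1(\mathbf r/a)$, where $v_1\ge0$ is bounded, radial, compactly supported, and has scattering length 1. Thus $v$ has scattering length $a$. The Born approximation is not assumed.

Let $P_\sigma$ project on the $N_\sigma$ lowest eigenfunctions of $h$, chosen real. Let $\rho_\sigma$ be its density and $\mu_\sigma$ the highest occupied level, and put $k^2=\max_\sigma\mu_\sigma$. Let $\mathcal N(\delta)$ be the number of levels within $\delta$ of $\mu_\sigma$, summed over $\sigma$, and define

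$$\eta=\inf_{0<\delta\le k^2}\Big[\frac{k^3a}{\delta}+\frac{\mathcal N(\delta)}{N}\Big]. \tag{2}$$

**Theorem 1.** *There are $c,C>0$, depending only on $v_1$, with the following property. For every $U$, $N_\uparrow$, $N_\downarrow$ with $ka<c$, the ground-state energy $E$ and the densities $\rho_\sigma^\Psi$ of any ground state $\Psi$ satisfy*

$$\Big|E-\sum_\sigma\operatorname{Tr}hP_\sigma-8\pi a\int\rho_\uparrow\rho_\downarrow\Big|\le Ck^3aN\eta^{2/7},\qquad \|\rho_\sigma^\Psi-\rho_\sigma\|_1\le CN\eta^{1/2}. \tag{3}$$

The natural scale of the interaction energy is $k^3aN$. No regularity or slow variation of $U$ enters the constants, so optical lattices are allowed.

For a harmonic trap, let $\omega_1$ be the lowest frequency and $E_F$ the Fermi energy measured from the lowest level. If $k^3a\le E_F$, then for all aspect ratios

$$\eta\le C\big[(k^3a/E_F)^{1/2}+\omega_1/E_F\big]. \tag{4}$$

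To see this, take $\delta=(k^3aE_F)^{1/2}$ and count oscillator levels:

$$\mathcal N(\delta)\le2\Big(1+\frac{2\delta}{\omega_1}\Big)\prod_{i=2,3}\Big(1+\frac{2E_F}{\omega_i}\Big),\qquad N\ge\prod_{i=1}^3\Big\lceil \frac{E_F}{3\omega_i}\Big\rceil .$$

To perform the reduction, write $\mathbf r=(x,y)$, with $d\in\{1,2\}$ long coordinates $x$ and $D=3-d$ tight coordinates $y$. In units of the transverse oscillator length, we take

$$U=V(\varepsilon x)+|y|^2,\qquad \varepsilon^dN_\sigma\to M_\sigma>0\quad(\varepsilon\to0). \tag{5}$$

Here $V\ge0$ is continuous and grows at least as a positive power of $|x|$.

The transverse levels are $\lambda_j=2j+D$, with degeneracies $\nu_j$. Let $\chi_j(y)$ be the sum of the squares of an orthonormal basis of level $j$. At chemical potential $\mu$, each mode of that level carries the density $n_j$, and the total density is $n$:

$$n_j=c_d(\mu-\lambda_j)_+^{d/2},\qquad n(\mu)=\sum_j\nu_jn_j,\qquad c_1=\frac1\pi,\quad c_2=\frac1{4\pi}. \tag{6}$$

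Inverting $n(\mu)$ makes $\mu$ and all $n_j$ functions of $n$. We define

$$e(n)=\int_0^n\mu(t)\,dt,\qquad \varrho(n;y)=\sum_jn_j\chi_j(y),\qquad J_{jl}=\int\chi_j\chi_l\,dy .$$

The reduced functional is

$$\mathcal E[n_\uparrow,n_\downarrow]=\int\Big\{\sum_\sigma\big[e(n_\sigma)+Vn_\sigma\big]+8\pi a\sum_{j,l}J_{jl}\,n_{\uparrow j}n_{\downarrow l}\Big\}dx,\qquad \int n_\sigma=M_\sigma . \tag{7}$$

Mehler's formula, $\sum_jt^j\chi_j=[\pi(1-t^2)]^{-D/2}e^{-|y|^2(1-t)/(1+t)}$, gives all its coefficients:

$$\sum_{j,l}J_{jl}\,t^ju^l=[2\pi(1-t)(1-u)(1-tu)]^{-D/2}. \tag{8}$$

Put $\Lambda(\mu)=\int n(\mu-V)\,dx$. Define $\bar\mu_\sigma$ by $\Lambda(\bar\mu_\sigma)=M_\sigma$, and set $\bar n_\sigma=n(\bar\mu_\sigma-V)$, $\bar k^2=\max_\sigma\bar\mu_\sigma$ and $M=M_\uparrow+M_\downarrow$. Let $\bar\eta$ be given by Eq. (2), with $k$ replaced by $\bar k$ and $\mathcal N(\delta)/N$ replaced by $M^{-1}\sum_\sigma[\Lambda(\bar\mu_\sigma+\delta)-\Lambda(\bar\mu_\sigma-\delta)]$.

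**Theorem 2.** *If $\bar ka<c$, then*

$$\limsup_{\varepsilon\to0}\big|\varepsilon^dE-\inf\mathcal E\big|\le C\bar k^3aM\bar\eta^{2/7}, \tag{9}$$

$$\limsup_{\varepsilon\to0}\iint\big|\rho^\Psi_\sigma(x/\varepsilon,y)-\varrho(\bar n_\sigma(x);y)\big|\,dx\,dy\le CM\bar\eta^{1/2}.$$

*The constants depend only on $v_1$. In particular, they do not depend on the number of occupied subbands.*

### 2.1. The two-dimensional reduction

For the disc, $\nu_j=1$ and

$$e(n)=\sum_j\big[(2j+1)n_j+2\pi n_j^2\big].$$

Only the lowest subband is occupied for $n\le1/(2\pi)$. For $1/(2\pi)\le n\le3/(2\pi)$ there are two, with $n_{0,1}=n/2\pm1/(4\pi)$. With at most two subbands, the interaction term of Eq. (7) is

$$4\sqrt{2\pi}\,a\Big[n_{\uparrow0}n_{\downarrow0}+\tfrac12\big(n_{\uparrow0}n_{\downarrow1}+n_{\uparrow1}n_{\downarrow0}\big)+\tfrac34n_{\uparrow1}n_{\downarrow1}\Big].$$

The function $\Lambda$ is locally Lipschitz. For fixed $V$ and $M_\sigma$ we therefore have $\bar\eta=O(a^{1/2})$, and the error in Eq. (9) is $O(a^{8/7})$.

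### 2.2. The one-dimensional reduction

For the cigar, $\nu_j=j+1$ and

$$e(n)=\sum_j(j+1)\Big[(2j+2)n_j+\frac{\pi^2}{3}n_j^3\Big],\qquad J_{jl}=\frac{1+\min(j,l)}{2\pi}.$$

For harmonic $V$, $\Lambda$ is again locally Lipschitz and the error is $O(a^{8/7})$. For general $V$, it is locally Hölder continuous with exponent $1/2$. Then $\bar\eta=O(a^{1/3})$ and the error is $O(a^{23/21})$.

We now compare with the quasi-mean-field reduction. Apart from a nonnegative collisional term, it assigns to a normalized transverse profile $\phi$ the energy per particle

$$t(\phi)+\text{const}\cdot n^{2/3}\int|\phi|^{10/3}dy,$$

where $t(\phi)$ is an oscillator energy with minimum $t_0$. If $t(\phi)\le t_0+1$, half of the mass of $|\phi|^2$ lies in a fixed ball, and Hölder's inequality bounds the integral from below. Hence, for $n\le1$ and *every* profile, the energy per particle exceeds $t_0$ by at least $\text{const}\cdot n^{2/3}$.

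By Theorem 2, the true excess at $a\to0$ in the single-subband regime is $\pi^2n^2/3$ in the cigar and $2\pi n$ in the disc. The quasi-mean-field value is too large by a factor of at least $\text{const}\cdot n^{-4/3}$ and $\text{const}\cdot n^{-1/3}$, respectively. No refinement of the transverse ansatz can remove this error.

## 3. The Bose–Fermi Mixture

As in most of Ref. [5], the fermions in the mixture are fully polarized. Let $\kappa=m_F/m_B$, and let $\xi$ be the transverse oscillator length of the bosons. Their one-body operator, with the zero-point energy removed, is

$$h_B=\kappa\big(-\Delta+|y|^2/\xi^4-D/\xi^2\big).$$

Its transverse ground state $\phi_B$ is given by $\phi_B^2=(\pi\xi^2)^{-D/2}e^{-|y|^2/\xi^2}$. With $h$ as in Eqs. (1) and (5), the Hamiltonian is

$$H=\sum_{i\le N_F}h_i+\sum_{j\le N_B}\big[h_{B,j}+aV_B(\varepsilon x_j)\big]+\sum_{FF}v_F+\sum_{BB}v_B+\sum_{BF}v_{BF}. \tag{10}$$

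Each pair potential has the form $a^{-2}v_1(\mathbf r/a)$, with its own fixed bounded, radial, nonnegative, compactly supported shape. The Bose–Fermi scattering length is $a$. The Bose–Bose one, $a_B$, is a fixed positive multiple of $a$.

The potential $V_B$ satisfies the same assumptions as $V$, and $\varepsilon^dN_{F/B}\to M_{F/B}>0$. The factor $a$ multiplying $V_B$ keeps the two densities comparable, because the bosonic chemical potential is of order $a$.

We define

$$g_{BF}=4\pi(1+\kappa)a,\qquad G=8\pi\kappa a_B(2\pi\xi^2)^{-D/2},\qquad K(n)=\int\phi_B^2\,\varrho(n;y)\,dy=\sum_jK_jn_j .$$

Mehler's formula gives

$$\sum_jK_jt^j=\big[\pi(1-t)\big(1+\xi^2+(1-\xi^2)t\big)\big]^{-D/2}.$$

The reduced functional, with $\int n_{F/B}=M_{F/B}$, is

$$\mathcal E_{BF}[n_F,n_B]=\int\Big\{e(n_F)+Vn_F+aV_Bn_B+\frac G2n_B^2+g_{BF}K(n_F)\,n_B\Big\}dx. \tag{11}$$

Let $\bar n_F=n(\bar\mu_F-V)$ have integral $M_F$, and set

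$$W=aV_B+g_{BF}K(\bar n_F),\qquad \bar n_B=(\mu_B-W)_+/G, \tag{12}$$

with $\mu_B$ fixed by $\int\bar n_B=M_B$. The profile $\bar n_B$ does not depend on $a$.

**Theorem 3.** *Fix all the data other than $a$ and $\varepsilon$. For sufficiently small $a$, the ground-state energy of Hamiltonian (10) satisfies*

$$\limsup_{\varepsilon\to0}\big|\varepsilon^dE-\inf\mathcal E_{BF}\big|\le Ca^{16/15}. \tag{13}$$

*As $\varepsilon\to0$ and then $a\to0$, the rescaled fermionic density converges to $\varrho(\bar n_F;y)$ in $L^1$. The rescaled bosonic density, integrated over $y$, converges weakly to $\bar n_B$.*

The ratio $a_B/a$ is arbitrary. In particular, the theorem covers profiles (12) in which the fermions expel the bosons from the center of the trap.

### 3.1. The two-dimensional reduction

For the disc, the first two coefficients are

$$K_0=[\pi(1+\xi^2)]^{-1/2},\qquad K_1=K_0\,\frac{\xi^2}{1+\xi^2}.$$

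The first is the overlap of two Gaussians that appears in Ref. [5]. When the second subband opens, the slope of $K(n)$ drops from $K_0$ to $(K_0+K_1)/2$. By Eq. (12), this kink is imprinted on the bosonic profile.

### 3.2. The one-dimensional reduction

For the cigar,

$$K_j=\frac1{2\pi}\Big[1-\Big(\frac{\xi^2-1}{\xi^2+1}\Big)^{j+1}\Big].$$

For equal oscillator lengths, $K=(2\pi)^{-1}\sum_jn_j$, whereas $n_F=\sum_j(j+1)n_j$. Each shell then acts on the bosons as a single mode would, whatever its degeneracy.

## 4. Conclusion

We have replaced the Gaussian reduction by the subband functionals (7) and (11), and proved that they reproduce the many-body ground-state energy through first order in the scattering lengths. Their use requires only the solution of the scalar equation (6), which plays the role of the width equation in Ref. [5].

The theorems do not cover attractive interactions, dynamics, or condensates dense enough to deform their own transverse profile. The densities are determined to leading order only, and we do not claim that the error exponents are optimal.

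## Appendix A: A Fermi sea in the presence of scatterers

Consider $N$ fermions of one species and $N'$ other particles at positions $Z=(z_1,\dots,z_{N'})$. The mass ratio is $\kappa$, and the mutual interaction $v$ has scattering length $a$ and vanishes for $|\mathbf r|>Ra$. Put $w=v/(1+\kappa)$.

Lengths are scaled so that the Fermi level satisfies $\mu\le1$, and $a$ is small. Constants depend only on $\kappa$ and the shapes of the potentials. The symbol $\mathbb E$ denotes the average with weight $|\Psi|^2$ in the state under consideration.

Let $u=(\varphi_1,\dots,\varphi_N)$ be the orbitals of the Fermi projection $P$, so that $\rho=|u|^2$. Since $U\ge0$, the kernel of $e^{-th}$ is dominated by the free heat kernel. Using also $P\le e^{1-h}$, we get

$$\rho\le C,\qquad\|\nabla u\|_2^2\le N,\qquad\|\nabla\rho\|_1\le2N. \tag{A1}$$

Let $f$ be the radial solution of $\Delta f=wf$ that tends to 1. It is positive and nondecreasing, and equals $1-a/|\mathbf r|$ outside the range of $w$. Gauss's theorem gives $\int wf=4\pi a$, $|\nabla f|\le a/|\mathbf r|^2$, $1-f\le a/|\mathbf r|$, and

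$$\int_{|\mathbf r|<t}\big(|\nabla f|^2+wf^2\big)=4\pi a(1-a/t),\qquad t\ge Ra. \tag{A2}$$

Let $L_t$ count the particles of a species that have a neighbor of the same species within distance $t$. For fermions with kinetic energy $T$,

$$\mathbb EL_t\le Ct^2T. \tag{A3}$$

Indeed, take a grid of cubes of side $2t$, with occupations $n_Q$. The local exclusion bound [17] gives $T\ge(\pi/2t)^2\,\mathbb E\sum_Q(n_Q-1)_+$. Under a random shift of the grid, a particle counted by $L_t$ shares its cube with probability at least $1/8$. Finally, at most $2\sum_Q(n_Q-1)_+$ particles share cubes.

For a state $\Psi$, let $\gamma$ be the one-body density matrix of the $N$ fermions and $\gamma_Z$ the one conditioned on $Z$. Then $0\le\gamma_Z\le1$ and $\mathbb E\gamma_Z=\gamma$. Define

$$X=\operatorname{Tr}h(\gamma-P),\qquad n_{\rm ex}=\operatorname{Tr}(1-P)\gamma=\operatorname{Tr}P(1-\gamma).$$

**Lemma 1.** *We have $n_{\rm ex}\le X/\delta+\mathcal N(\delta)$. If $0\le A_Z\le A_*$ and $\operatorname{Tr}A_ZP\le B_*$, then*

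$$\mathbb E\operatorname{Tr}A_Z\gamma_Z\ge\mathbb E\operatorname{Tr}A_ZP-4(A_*B_*n_{\rm ex})^{1/2}. \tag{A4}$$

*In particular, $\|\rho^\Psi-\rho\|_1\le8(Nn_{\rm ex})^{1/2}$.*

*Proof.* The first claim follows from

$$X=\operatorname{Tr}|h-\mu|\big[(1-P)\gamma(1-P)+P(1-\gamma)P\big]. \tag{A5}$$

For fixed $Z$, put $\alpha^2=\operatorname{Tr}A_ZP$ and $\beta^2=A_*\operatorname{Tr}(1-P)\gamma_Z$. In the Hilbert–Schmidt norm,

$$\|A_Z^{1/2}P\gamma_Z^{1/2}\|^2\ge\alpha^2-\beta^2,\qquad \|A_Z^{1/2}(1-P)\gamma_Z^{1/2}\|\le\beta .$$

Hence $\operatorname{Tr}A_Z\gamma_Z\ge(\alpha-2\beta)_+^2\ge\alpha^2-4\alpha\beta$. Averaging with the Schwarz inequality gives (A4). For the last claim, take $A$ to be the indicator of $\{\rho^\Psi<\rho\}$. ∎

The next lemma supplies the trial state. Determinants dressed by a Jastrow factor are used in Ref. [13], in small boxes. We normalize the determinant separately for each $Z$, as in the Born–Oppenheimer approximation, which makes the boxes unnecessary. Put

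$$b=a^{1/2},\qquad f_b=\min\{f/f(b),1\},\qquad q=(1+\kappa)|\nabla f_b|^2+vf_b^2 .$$

By (A2), $\int q=4\pi(1+\kappa)a/(1-a/b)$. Since $q$ is supported in $|\mathbf r|\le b$, Eq. (A1) gives, for $0\le\rho'\le C$,

$$\int(q*\rho)\rho'\le4\pi(1+\kappa)a\int\rho\rho'+Ca^{3/2}N. \tag{A6}$$

**Lemma 2.** *There are real normalized Slater determinants $S_Z$, symmetric and Lipschitz in $Z$, such that*

$$\langle S_Z,H_ZS_Z\rangle+\kappa\|\nabla_ZS_Z\|^2\le\operatorname{Tr}hP+\sum_j(q*\rho)(z_j)+CaL_{3b}(Z)+Ca^{3/2}(N+N').$$

*Here $H_Z=\sum_ih_i+\sum_{i,j}v(\mathbf r_i-z_j)+\sum_{i<i'}v_F(\mathbf r_i-\mathbf r_{i'})$, and $v_F$ is any potential of the class considered.*

*Proof.* Let $d_j$ be the distance from $z_j$ to the nearest other scatterer. Let $\theta_j$ be 0 for $d_j\le2b$, 1 for $d_j\ge3b$, and linear in $d_j$ in between. Define

$$F(\mathbf r)=1-\sum_j\theta_j\,[1-f_b(\mathbf r-z_j)].$$

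The balls $B_j=B(z_j,b)$ with $\theta_j>0$ are disjoint, and $0<F\le1$. The scaled Sobolev inequality gives

$$\int_{B_j}\frac{|\psi|^2}{|\mathbf r-z_j|}\le C\int_{B_j}\big(b|\nabla\psi|^2+b^{-1}|\psi|^2\big).$$

For $\psi\in\operatorname{Ran}P$ we have $\|\nabla\psi\|\le\|\psi\|$. Thus the Gram matrix $\mathsf G=PF^2P$ obeys $1-\zeta\le\mathsf G\le1$ on $\operatorname{Ran}P$, with $\zeta=Ca/b=Ca^{1/2}$.

Let $S_Z$ be the normalized determinant of the orbitals $F\varphi_\alpha$. Its density matrix is the projection $\gamma_Z=FP\mathsf G^{-1}PF$, and its density satisfies $\rho_Z\le(1-\zeta)^{-1}F^2\rho$. The identity $FhF=\frac12(F^2h+hF^2)+|\nabla F|^2$, together with $[h,P]=0$, yields

$$\operatorname{Tr}h\gamma_Z=\operatorname{Tr}hP+\operatorname{Tr}\mathsf G^{-1}P|\nabla F|^2P\le\operatorname{Tr}hP+(1-\zeta)^{-1}\int|\nabla F|^2\rho .$$

Let $t$ be a component of $Z$, and put $g=\partial_t\ln F$. Because $S_Z$ is real and normalized, $\partial_tS_Z=\big(\sum_ig(\mathbf r_i)-\operatorname{Tr}g\gamma_Z\big)S_Z$. Therefore

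$$\|\partial_tS_Z\|^2=\operatorname{Tr}g^2\gamma_Z-\operatorname{Tr}(g\gamma_Z)^2\le(1-\zeta)^{-1}\int|\partial_tF|^2\rho .$$

Apart from $v_F$, the energy in excess of $\operatorname{Tr}hP$ is thus at most

$$(1-\zeta)^{-1}\int\Big[|\nabla F|^2+\kappa|\nabla_ZF|^2+F^2\sum_jv(\mathbf r-z_j)\Big]\rho .$$

A scatterer with $d_j>3b$ contributes exactly $(q*\rho)(z_j)\le Ca$ to this integral. Any other scatterer contributes at most $Ca$, because $|\nabla_Z\theta_j|\le C/b$, $\int(1-f_b)^2\le Ca^2b$ and $\int v\le Ca$.

Finally, a determinant with orthonormal orbital vector $\tilde u$ has pair density at most $|\tilde u(\mathbf r)|^2|\tilde u(\mathbf r')-\tilde u(\mathbf r)|^2$. The expectation of $v_F$ is then at most

$$\|\rho_Z\|_\infty\|\nabla\tilde u\|_2^2\int v_F|\mathbf r|^2\le Ca^3(N+N').\qquad∎$$

For a real normalized $\Phi(Z)$, the product $\Psi=\Phi S_Z$ has the symmetry of $\Phi$ in $Z$ and the marginal $\Phi^2$. It satisfies

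$$\int|\nabla_Z\Psi|^2\,d\mathbf r_1\cdots d\mathbf r_N=|\nabla\Phi|^2+\Phi^2\|\nabla_ZS_Z\|^2. \tag{A7}$$

The lower bounds use a variant of Dyson's lemma [18]. The idea of spending only the high-momentum kinetic energy is due to Ref. [13]. We make the cut in the spectrum of $h$ instead, so that no regularity of $U$ is needed.

Let $2Ra\le s\le1/2$. Write $\langle\psi\rangle_z$ for the mean of $\psi$ over $s/2<|\mathbf r-z|<s$. Write $\tau_z\psi$ for its mean with the probability density $(wf)(\mathbf r-z)/4\pi a$.

**Lemma 3.** *For $\psi=\psi_1+\psi_2$ with $\psi_1,\psi_2\in H^1(B(z,s))$,*

$$\int_{B(z,s)}\big(|\nabla\psi_2|^2+w(\mathbf r-z)|\psi|^2\big)\ge4\pi a\,\big|\tau_z\psi_1+\langle\psi_2\rangle_z\big|^2 .$$

*Proof.* Take $z=0$ and $s/2<t<s$. Integration by parts shows that

$$\int_{|\mathbf r|<t}\big(\nabla f\cdot\nabla\psi_2+wf\psi\big)=4\pi a\big(\tau_0\psi_1+\text{mean of }\psi_2\text{ over }|\mathbf r|=t\big).$$

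Apply the Schwarz inequality and (A2). Then average over $t$ with weight $t^2$ and use convexity. ∎

**Lemma 4.** *Let $\mathcal S(Z)$ be a measurably chosen set of scatterers with mutual distances greater than $2s$. Put $\rho^\tau(z)=|\tau_zu|^2$. Then $\rho^\tau\le C$, $\|\rho^\tau-\rho\|_1\le CaN$, and*

$$X+\mathbb E\sum_{i,j}w(\mathbf r_i-z_j)\ge4\pi a\,\mathbb E\sum_{j\in\mathcal S}\rho^\tau(z_j)-Ca\big[s^2N'+s^{-3/2}(N'n_{\rm ex})^{1/2}\big].$$

*Proof.* The first two claims follow from (A1) and $\|\tau u-u\|_2\le Ra\|\nabla u\|_2$.

Let $\Pi\ge P$ be the spectral projection on $h\le s^{-2}$. By (A5), $\mu\le1$ and $h\ge-\Delta$,

$$X\ge(1-s^2)\operatorname{Tr}(-\Delta)(1-\Pi)\gamma(1-\Pi).$$

Apply Lemma 3 with $\psi_1=\Pi\psi$ to the eigenfunctions of $\gamma_Z$. The left side of the claimed inequality is then at least $4\pi a(1-s^2)\,\mathbb E\operatorname{Tr}A_Z\gamma_Z$, where

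$$\langle\psi,A_Z\psi\rangle=\sum_{j\in\mathcal S}\big|\tau_{z_j}\Pi\psi+\langle(1-\Pi)\psi\rangle_{z_j}\big|^2 .$$

We claim that $A_Z\le Cs^{-3}$. For the shell means, this follows from the disjointness of the balls. For the other terms, write $\Pi\psi=e^{-s^2h}\tilde\psi$ with $\|\tilde\psi\|\le e\|\psi\|$. Then $|\Pi\psi|^2\le\Gamma*|\tilde\psi|^2$, where $\Gamma$ is the free heat kernel at time $s^2$. Since the points $z_j$ are $2s$-separated, $\sum_{j\in\mathcal S}\tau_{z_j}\Gamma(\cdot-\mathbf r')\le Cs^{-3}$ for every $\mathbf r'$. This proves the claim.

Finally, $\operatorname{Tr}A_ZP=\sum_{j\in\mathcal S}\rho^\tau(z_j)\le CN'$, and (A4) completes the proof. ∎

## Appendix B: Proofs for the Fermi gas

**Proof of Theorem 1.** Scale to $k=1$, and put $E_0=\sum_\sigma\operatorname{Tr}hP_\sigma$.

For the upper bound, use $\Psi=\Phi S_Z$ with $\kappa=1$. Here $\Phi$ is the determinant of $P_\downarrow$, and $S_Z$ is built from $P_\uparrow$. The $\downarrow\downarrow$ interaction is at most $Ca^3N$, as in Lemma 2. That lemma and Eqs. (A3), (A6), (A7) give

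$$E\le E_0+8\pi a\int\rho_\uparrow\rho_\downarrow+Ca^{3/2}N. \tag{B1}$$

Since $\eta\ge a$, this is the upper bound in (3).

In a ground state, (B1) implies $X_\uparrow+X_\downarrow\le CaN$. The kinetic energies are therefore at most $CN$, and Lemma 1 gives $n_{\rm ex}\le C\eta N$ for each spin. This proves the density estimate.

If $\eta>2^{-7}$, the lower bound follows from $E\ge E_0$ and (A1). Otherwise, take $s=\eta^{1/7}$, discard the interactions between equal spins, and split each remaining one as $v=w+w$.

Apply Lemma 4 to the $\uparrow$ atoms, with $\mathcal S$ the set of $\downarrow$ atoms that have no $\downarrow$ neighbor within $2s$. By (A3), at most $Cs^2N$ atoms are omitted on average. By (A4),

$$\mathbb E\sum_{j\le N_\downarrow}\rho_\uparrow^\tau(z_j)\ge\int\rho_\uparrow\rho_\downarrow-CN(\eta^{1/2}+a).$$

Adding the same estimate with the spins exchanged gives

$$E\ge E_0+8\pi a\int\rho_\uparrow\rho_\downarrow-CaN\big(s^2+s^{-3/2}\eta^{1/2}\big).$$

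Both terms in the last bracket equal $\eta^{2/7}$. ∎

**Proof of Theorem 2.** By the Feynman–Kac formula, the diagonal of $e^{-th}$ at $(x/\varepsilon,y)$ tends to

$$(4\pi t)^{-d/2}e^{-tV(x)}\sum_je^{-t\lambda_j}\chi_j(y).$$

The Golden–Thompson inequality and Fatou's lemma show that $\varepsilon^d\operatorname{Tr}e^{-th}$ tends to the integral of this expression.

The continuity theorem for Laplace transforms now gives the usual Weyl laws. The rescaled counting function tends to $\Lambda$, so $\mu_\sigma\to\bar\mu_\sigma$, and

$$\varepsilon^d\operatorname{Tr}hP_\sigma\to\int[e(\bar n_\sigma)+V\bar n_\sigma]\,dx,\qquad\rho_\sigma(x/\varepsilon,y)\to\varrho(\bar n_\sigma(x);y). \tag{B2}$$

The last limit holds pointwise and boundedly. Since the masses converge, it also holds in $L^1$. Theorem 1 therefore proves Theorem 2 with $\mathcal E[\bar n_\uparrow,\bar n_\downarrow]$ in place of $\inf\mathcal E$.

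To compare these two quantities, take admissible $n_\sigma$ and put $\Delta_\sigma=(\bar n_\sigma-n_\sigma)_+$. The excess one-body energy is

$$Y_\sigma=\int dx\int_{\bar n_\sigma}^{n_\sigma}[\mu(t)+V-\bar\mu_\sigma]\,dt .$$

The inner integral is nonnegative. Its integrand is at most $-\delta$ for $t<n(\bar\mu_\sigma-\delta-V)$, so

$$\int\Delta_\sigma\le Y_\sigma/\delta+\Lambda(\bar\mu_\sigma)-\Lambda(\bar\mu_\sigma-\delta). \tag{B3}$$

The function $\varrho(n;y)$ is nondecreasing in $n$ and has integral $n$ over $y$. Moreover, $\varrho(\bar n_\sigma;y)\le C\bar k^3$. Hence

$$\mathcal E[n_\uparrow,n_\downarrow]-\mathcal E[\bar n_\uparrow,\bar n_\downarrow]\ge\sum_\sigma\Big(Y_\sigma-C_1\bar k^3a\int\Delta_\sigma\Big).$$

For $\delta\ge C_1\bar k^3a$ we use (B3). For smaller $\delta$ we use $\int\Delta_\sigma\le M$. In both cases, optimizing over $\delta$ shows that the right side is at least $-C\bar k^3aM\min(\bar\eta,1)$. This proves (9). ∎

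## Appendix C: Proof for the mixture

Here $N=N_F+N_B$, and $o(N)$ refers to $\varepsilon\to0$ at fixed $a$. The Fermi level is bounded, so Appendix A applies after a bounded change of scale. Constants may depend on the fixed data. Define

$$\mathcal E_0=\int[e(\bar n_F)+V\bar n_F],\qquad \mathcal B=\int\Big(W\bar n_B+\frac G2\bar n_B^2\Big)=\mu_BM_B-\frac1{2G}\int(\mu_B-W)_+^2 .$$

**The reduced problem.** For admissible densities, let $Y$ and $\Delta$ be as in (B3). We have $\Delta\le C$, $\bar n_B\le C$ and $K(n_F)\ge K(\bar n_F)-C\Delta$. Therefore

$$\mathcal E_{BF}-\mathcal E_0-\mathcal B\ge Y+\frac G2\int(n_B-\bar n_B)^2-Ca\int n_B\Delta\ge Y-C_1a\int\Delta .$$

Use (B3) with $\delta=C_1a$, and the Hölder continuity of $\Lambda$. Since $\mathcal E_{BF}[\bar n_F,\bar n_B]=\mathcal E_0+\mathcal B$, we get

$$\big|\inf\mathcal E_{BF}-\mathcal E_0-\mathcal B\big|\le Ca^{3/2}.$$

In view of (B2), it remains to compare $E-\operatorname{Tr}hP$ with $\varepsilon^{-d}\mathcal B$.

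**Upper bound.** Take a smooth, compactly supported $g$ with $\int g^2=M_B$ and $g^2$ uniformly close to $\bar n_B$. Set $\varphi=(\varepsilon^d/M_B)^{1/2}\phi_B(y)g(\varepsilon x)$, so that $N_B\varphi^2\le C$. We use $\Psi=\Phi S_Z$ with the usual Jastrow state

$$\Phi\propto\prod_j\varphi(z_j)\prod_{i<j}f_b(z_i-z_j),$$

where this $f_b$ belongs to $w=v_B/2\kappa$.

Let $\mathcal Z_n$ be the normalization integral for $n\le N_B$ bosons. From $\prod f_b^2\ge1-\sum(1-f_b^2)$ and $\int(1-f_b^2)\le Ca^2$, we get $\mathcal Z_n\ge(1-Ca^2)\mathcal Z_{n-1}$. Thus the marginal of up to three bosons is at most $1+Ca^2$ times the product of their factors $\varphi^2$ and their mutual factors $f_b^2$.

Substituting out $\phi_B$ in the quadratic form of $h_B$, we estimate the terms as follows.

- Derivatives of $g$, including the cross terms, contribute $o(N)$.
- By (A2) and Young's inequality, the two-body kinetic terms and $v_B$ give at most $(1+Ca^{1/2})\,4\pi\kappa a_BN_B^2\int\varphi^4$.
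- The three-body kinetic terms give at most $CN(\int|\nabla f_b|)^2\le Ca^3N$.
- The count of close bosons obeys $\mathbb EL_{3b}\le Cb^3N$.

Now apply Lemma 2 and Eqs. (A6), (A7), (B2), and let $g^2\to\bar n_B$ with supports in a fixed compact set. This yields

$$E\le\operatorname{Tr}hP+\varepsilon^{-d}\mathcal B+Ca^{3/2}N+o(N). \tag{C1}$$

**Lower bound.** Let $\Psi$ be a ground state, and take $\varepsilon$ small. By (C1), $X+\sum_j\langle h_{B,j}\rangle\le CaN$. By symmetry, $\langle h_{B,j}\rangle\le Ca$ for each boson. Lemma 1 with $\delta=a^{2/3}$ gives $n_{\rm ex}\le Ca^{1/3}N$, which proves the statement about the fermionic density. We set

$$s=a^{1/15},\qquad\ell=1/s .$$

*Step 1: columns and groups.* Divide space into columns, each the product of a cube of side $\ell$ in $x$ and the whole $y$ space. By averaging over shifts, choose the grid so that the mean number of particles within $s$ of a wall is at most $CsN$.

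In each column $c$, order the bosons by their labels. Cut them into *full* groups of size

$$p=\lceil1+2\mu_B\ell^d/G\rceil\le C\ell^d$$

and one *last* group of size $m_c<p$. The groups do not change when a boson moves within its column. Cells and groups of this kind go back to Refs. [11,19].

Let $\Pi_j$ project, in the variable $z_j$, on $\phi_B(y)$ times functions that are constant on each cube. The transverse gap and the Poincaré inequality give

$$\|(1-\Pi_j)\Psi\|\le C\ell a^{1/2}. \tag{C2}$$

For a bounded function $\Xi$ of all positions, let $\overline\Xi$ be its average over $z_j$ in the column of $z_j$, with weight $\ell^{-d}\phi_B^2$. Since $\Pi_j(\Xi-\overline\Xi)\Pi_j=0$,

$$|\mathbb E\,\Xi-\mathbb E\,\overline\Xi|\le C\|\Xi\|_\infty\,\ell a^{1/2}. \tag{C3}$$

*Step 2: good particles.* Call a particle *good* if it is farther than $s$ from the walls and satisfies the following conditions.

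- A fermion must be farther than $2s$ from all other fermions.
- A boson must be farther than $2s$ from the rest of its group.
- A boson of a last group must also be farther than $2s$ from all fermions in its column.

By (A3), at most $CsN$ fermions are bad on average. For a boson, the column average of the indicator of a close encounter is at most $Cs^3\ell^{-d}p$. For a last group we must add $Cs^3\ell^{-d}$ times the number of fermions in the column. Summing over bosons and using $m_c\le C\ell^d$ and (C3), we find that at most $CsN$ bosons are bad on average.

*Step 3: the bosonic share.* Discard $v_F$. Assign $v_B/2$ to each boson of a pair. Assign $\kappa v_{BF}/(1+\kappa)$ to the boson of a mixed pair, and $v_{BF}/(1+\kappa)$ to the fermion.

Fix a boson $i$, its column, and the positions of all other particles. As scatterers, take the other members of its group that are good when $i$ is ignored. If the group is a last one, take also the good fermions of the column. Their balls $B_l$ of radius $s$ are disjoint, lie in the column, and do not depend on $z_i$.

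Put $\psi=\Psi/\phi_B(y_i)$, so that the form of $h_{B,i}$ is $\kappa\int\phi_B^2|\nabla_i\psi|^2$. Let $\omega_l=\min_{B_l}\phi_B^2$, and let $a_l\in\{a_B,a\}$ be the relevant scattering length. By Lemma 3 with $\psi_1=0$, this form plus the assigned interactions, restricted to the column, is at least

$$4\pi\kappa\sum_la_l\,\omega_l\,|\langle\psi\rangle_l|^2 .$$

For any function $\tilde\psi$, we have $\sum_l\omega_l|\langle\tilde\psi\rangle_l|^2\le Cs^{-3}\int_c\phi_B^2|\tilde\psi|^2$. By (C2), we may therefore replace $\psi$ by $\Pi_i\Psi/\phi_B$, which is constant in the column. After summing over columns and integrating over the other particles, the error is at most $Cas^{-3}\ell a^{1/2}$. The result is

$$\langle\Pi_i\Psi,\Xi_i\,\Pi_i\Psi\rangle,\qquad \Xi_i=4\pi\kappa\ell^{-d}\sum_la_l\omega_l\le Cas^{-3}.$$

Replacing $\Pi_i\Psi$ by $\Psi$ costs an error of the same order.

Now sum over $i$. Each scatterer is used by at most $p\le C\ell^d$ bosons, and $\omega_l\ge\phi_B^2(y_l)-Cs$. By Step 2, the total bosonic share is at least

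$$4\pi\kappa\ell^{-d}\,\mathbb E\Big[a_B\sum_\Gamma(|\Gamma|-1)\sum_{j\in\Gamma}\phi_B^2(y_j)+a\sum_cm_c\sum_{\text{fermions }l\in c}\phi_B^2(y_l)\Big]-CaN\big(s+s^{-4}a^{1/2}\big),$$

where $\Gamma$ runs over the groups. Apply (C3) to the first sum and (A4) to the second. With $\mathsf K_c=\ell^{-d}\int_c\phi_B^2\rho$, we obtain the lower bound

$$\mathbb E\Big[\frac{G}{2\ell^d}\sum_\Gamma|\Gamma|(|\Gamma|-1)+4\pi\kappa a\sum_cm_c\mathsf K_c\Big]-CaN\big(s+s^{-4}a^{1/2}+a^{1/6}\big).$$

*Step 4: the fermionic share.* Apply Lemma 4, with $\mathcal S$ the set of bosons of last groups that are farther than $s$ from the walls and farther than $2s$ from the rest of their group. This set depends only on $Z$, is $2s$-separated, and contains all good bosons of last groups. By Step 2, Eq. (C3) and $\|\rho^\tau-\rho\|_1\le CaN$, the sum of $X$ and the fermionic share is at least

$$4\pi a\,\mathbb E\sum_cm_c\mathsf K_c-CaN\big(s+s^{-3/2}a^{1/6}\big).$$

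*Step 5: summation.* Keep the potential $aV_B$ only for last groups, reduce it to $\min(aV_B,\mu_B)\le Ca$, and apply (C3). Let $W_c$ be the mean of this truncated potential over the cube, plus $g_{BF}\mathsf K_c$. With our choice of $s$, all the errors above are $O(a^{16/15}N)$. Hence

$$E-\operatorname{Tr}hP\ge\mathbb E\Big[\frac G{2\ell^d}\sum_\Gamma|\Gamma|(|\Gamma|-1)+\sum_cm_cW_c\Big]-Ca^{16/15}N .$$

By the choice of $p$, a full group contributes at least $\mu_Bp$. Completing the square shows that a last group contributes at least

$$\mu_Bm_c-\frac{\ell^d}{2G}(\mu_B-W_c)_+^2-\frac{G}{2\ell^d}m_c .$$

The last terms sum to $O(asN)$. Jensen's inequality in each cube then gives

$$E-\operatorname{Tr}hP\ge\mu_BN_B-\frac1{2G}\int\Big(\mu_B-aV_B(\varepsilon x)-g_{BF}\int\phi_B^2\rho\,dy\Big)_+^2dx-Ca^{16/15}N .$$

By (B2) and dominated convergence, the first two terms on the right equal $\varepsilon^{-d}\mathcal B+o(N)$. Together with (C1), this proves (13).

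**The bosonic density.** Let $\vartheta$ be continuous and compactly supported. Apply the energy estimate to $V_B+t\vartheta$, adding a constant if necessary to keep it nonnegative. By strict convexity, $\mathcal B$ changes by $a\,[\,t\int\vartheta\bar n_B+O(t^2)]$. The variational principle gives

$$E(t)-E(0)\le ta\,\mathbb E\sum_j\vartheta(\varepsilon x_j).$$

Multiply by $\varepsilon^d/a$, and let $\varepsilon\to0$, then $a\to0$, then $t\to0^\pm$. It follows that $\varepsilon^d\,\mathbb E\sum_j\vartheta(\varepsilon x_j)\to\int\vartheta\bar n_B$. This completes the proof of Theorem 3. ∎

## References

1. L. Salasnich, A. Parola, L. Reatto, Phys. Rev. A **65**, 043614 (2002).
2. A. Muñoz Mateo, V. Delgado, Phys. Rev. A **77**, 013617 (2008).
3. P. Díaz, D. Laroze, I. Schmidt, B. A. Malomed, J. Phys. B **45**, 145304 (2012).
4. P. Díaz, D. Laroze, B. A. Malomed, J. Phys. B **48**, 075301 (2015).
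5. P. Díaz, D. Laroze, B. A. Malomed, arXiv:1902.02676.
6. C. A. G. Buitrago, S. K. Adhikari, arXiv:0909.5380.
7. P. Kaur, S. Gautam, S. K. Adhikari, arXiv:2308.05248.
8. P. Vignolo, A. Minguzzi, arXiv:cond-mat/0211102.
9. P. Le Doussal, N. R. Smith, N. Argaman, arXiv:2311.09013.
10. F. Chevy, G. Orso, Phys. Rev. A **107**, 043317 (2023).
11. E. H. Lieb, R. Seiringer, J. Yngvason, Commun. Math. Phys. **244**, 347 (2004).
12. K. Schnee, J. Yngvason, Commun. Math. Phys. **269**, 659 (2007).
13. E. H. Lieb, R. Seiringer, J. P. Solovej, Phys. Rev. A **71**, 053605 (2005).
14. M. Falconi, E. L. Giacomelli, C. Hainzl, M. Porta, Ann. Henri Poincaré **22**, 2283 (2021).
15. E. L. Giacomelli, C. Hainzl, P. T. Nam, R. Seiringer, *The Huang–Yang conjecture for the low-density Fermi gas* (2025).
16. T. Gamet, arXiv:2510.21268.
17. F. J. Dyson, A. Lenard, J. Math. Phys. **8**, 423 (1967).
18. F. J. Dyson, Phys. Rev. **106**, 20 (1957).
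19. E. H. Lieb, J. Yngvason, Phys. Rev. Lett. **80**, 2504 (1998).
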